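\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\def\C{\mathbb C}
\def\Z{\mathbb Z}
\def\Q{\mathbb Q}
\def\P{\mathbb P}
\def\cM{\mathcal M}
\def\cN{\mathcal N}
\def\cO{\mathcal O}
\def\ov#1{\overline{#1}}
\def\tn#1{\textnormal{#1}}
\def\lra{\longrightarrow}
\def\AK{\tn{AK}}
\def\Ob{\tn{Ob}}
\def\mc{\tn{mc}}
\def\Cont{\tn{Cont}}
\def\Symp{\tn{Symp}}
\def\nd{\tn{d}}

\begin{document}

\title{BPS invariants of symplectic log Calabi-Yau fourfolds\\ via Riemann-Hurwitz}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Farajzadeh-Tehrani proved that the genus zero BPS invariants of a symplectic log Calabi-Yau fourfold are integers, and that they count maximally tangent spheres for a generic almost complex structure. We give a proof that needs no logarithmic Fredholm theory and no transversality for nodal curves. Super-rigidity is reduced to the Riemann-Hurwitz formula for one function on the sphere. We also write the obstruction bundle of the multiple covers as an explicit cokernel and compute its Euler number without expanding the target.
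\end{abstract}

\tableofcontents

\section{Introduction}

Let $(X,\omega)$ be a closed symplectic $4$-manifold and $D\subset X$ a smooth symplectic surface Poincar\'e dual to $c_1(TX)$. Such a pair is a \textbf{symplectic log Calabi-Yau fourfold}, and $\Symp_{\log}(X,D)$ is the space of such forms $\omega$. By adjunction, the components of $D$ are tori. For $A\in H_2(X,\Z)$, put
$$
s_A=A\cdot D=\langle c_1(TX),A\rangle .
$$

As in \cite{FT}, $\AK(X,D)$ is the space of pairs $(\omega,J)$ such that $\omega\in\Symp_{\log}(X,D)$ tames $J$, and a symplectic tubular neighborhood identifies $J$ near $D$ with the complex structure of a Hermitian holomorphic line bundle over $D$. In particular, $J$ is integrable near $D$, and away from $D$ it is only required to be tame. By the symplectic neighborhood theorem, a smooth path $\omega_t$ lifts to $\AK(X,D)$ with prescribed ends. All our paths are smooth, with smoothly varying tubular neighborhoods.

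\begin{definition}\label{reg_dfn}
A \textbf{plane} is a simple $J$-holomorphic map $v\colon\P^1\to X$ with $v^{-1}(D)=\{\infty\}$. The space of planes of class $A$, up to reparametrization, is denoted by $\cM^\star_{0,(s_A)}(X,D,A)$. A pair $(\omega,J)\in\AK(X,D)$ is \textbf{regular} if
\begin{enumerate}[label=(R\arabic*),leftmargin=*,itemsep=0pt]
\item every non-constant $J$-holomorphic sphere meets $D$;
\item every plane is an immersion of all of $\P^1$;
\item planes with different images meet $D$ at different points.
\end{enumerate}
\end{definition}

The relative compactification $\ov\cM^{\tn{rel}}_{0,(s_A)}(X,D,A)$ is recalled in Appendix~\ref{rel_app}. The relative maps that cover a given plane of class $B$ with degree $d$ form a compact space that depends only on $d$ and $s_B$. Following \cite{GPS,FT}, it is written $\ov\cM_{0,(d)}(\P^1,\infty,[d\P^1])^*$. We give new proofs of the next two theorems, the second of which is the main result of \cite{FT}.

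\begin{theorem}[{cf.~\cite[Thm.~1.4]{FT}}]\label{str_th}
Let $(X,D)$ be a symplectic log Calabi-Yau fourfold.
\begin{enumerate}[label=$(\arabic*)$,leftmargin=*,itemsep=0pt]
\item For every $\omega$, a generic $J$ is regular. Two regular pairs whose forms are joined by a path $\omega_t$ are joined by a path of regular pairs $(\omega_t,J_t)$.
\item For a regular pair and every $A$, the space $\cM^\star_{0,(s_A)}(X,D,A)$ is cut transversely and is finite. Its cardinality $n_A$ depends only on the deformation class of $\omega$.
\item For a regular pair and $s_A>0$, there is a decomposition into open and closed subsets
\begin{equation}\label{dec_e}
\ov\cM^{\tn{rel}}_{0,(s_A)}(X,D,A)\cong\coprod_{dB=A,\ d>0}\ov\cM_{0,(d)}(\P^1,\infty,[d\P^1])^*\times\cM^\star_{0,(s_B)}(X,D,B).
\end{equation}
The only simple elements of this space are the planes of class $A$.
\end{enumerate}
\end{theorem}

\begin{theorem}[{\cite[Thm.~1.6]{FT}}]\label{GW_th}
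For every symplectic log Calabi-Yau fourfold and every class $A$ with $s_A>0$, the relative Gromov-Witten invariant
$$
N_A=\#\big[\ov\cM^{\tn{rel}}_{0,(s_A)}(X,D,A)\big]^{\tn{VFC}}\in\Q
$$
is defined and is unchanged by deformations of $\omega$ in $\Symp_{\log}(X,D)$. It satisfies
\begin{equation}\label{main_e}
N_A=\sum_{dB=A,\ d>0}\mc(d,s_B)\,n_B,\qquad \mc(d,s)=\frac1{d^2}\binom{d(s-1)-1}{d-1},
\end{equation}
with integers $n_B\geq0$. For generic $J$, all planes are immersed and $n_B$ is the number of planes of class $B$.
\end{theorem}

A plane is logarithmically immersed in the sense of \cite{FT} if it is immersed away from $\infty$, so $n_B$ is the count considered there. The word ``defined'' also has the same meaning as in \cite{FT}: the virtual fundamental class (VFC) is the Euler class of the obstruction bundle on each piece of (\ref{dec_e}). Section~\ref{loc_s} explains why this choice is forced by locality and deformation invariance. Like \cite{FT}, we do not compare the general symplectic and algebraic constructions of the VFC.

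\medskip
The coefficients $\mc(d,s)$ were found by Gross, Pandharipande and Siebert, who conjectured the integrality of $n_B$ \cite[Prp.~6.1, Cnj.~6.2]{GPS}. The case of toric del Pezzo surfaces is proved in \cite{GWZ}. The idea of proving integrality by taking $J$ generic is due to \cite{FT}, and we keep it. The proof there is built on the logarithmic tangent bundle and the logarithmic linearization of $\bar\partial$. It takes transversality and dimension bounds for all nodal strata from \cite{FT2}, excludes convergence to multiple covers by the rescaling argument of \cite[Prp.~B.1]{W}, and uses localization on spaces of maps to expanded targets.

Here transversality is needed only for one or two smooth spheres, and the only compactness theorem is Gromov's. The main new step is Lemma~\ref{rigid_lmm}. Near a plane, $D$ has the equation $P^s=RQ^2$. On a nearby maximally tangent sphere with a different image, the function $RQ^2/P^s$ would have too few zeros for its ramification. This is the Riemann-Hurwitz proof of the Mason-Stothers $abc$ theorem \cite{St}, adapted to a function that is holomorphic only where it is large. It requires only $C^0$-closeness of images, so nodal limits need no separate treatment. The second new step is to cut out the maximally tangent stable maps by a section of a vector bundle (Lemma~\ref{flat_lmm}), which makes the obstruction bundle explicit.

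The other ingredients are known. Lemma~\ref{gen_lmm} is jet transversality as in \cite{CM,OZ}, and Lemma~\ref{aut_lmm} is the argument of \cite{HLS}. Similar tools are used for local tangency constraints in \cite{McS}. The local equation of $D$ and its circle symmetry appear in \cite[Sec.~3]{FT}. The bundle carrying our section is closely related, by Serre duality, to the one in the local/log correspondence \cite{GGR}. The choice of weights that kills the nodal fixed loci comes from \cite{BP,GPS}. No result of \cite{FT,FT2} is used.

\section{Classical Fredholm theory and super-rigidity}

This section proves four lemmas and then Theorem~\ref{str_th}. We use the basic theory of closed $J$-holomorphic spheres as in \cite{MS}. We write $\tn{D}_u$ for the ordinary linearization of $\bar\partial_J$ at $u$. Dimensions in this section are real.

\begin{lemma}\label{gen_lmm}
Let $(\omega,J_0)\in\AK(X,D)$, and let $U$ be a closed tubular neighborhood of $D$ on which $J_0$ is integrable. The regular $J$ form a residual subset of the space of $\omega$-tame $J$ equal to $J_0$ on $U$. A path with regular ends becomes a path of regular pairs after a generic perturbation of $J_t$, away from $D$ and with the ends fixed.
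\end{lemma}

\begin{proof}
Let $u$ be a simple map whose domain is one sphere, or two disjoint spheres with different images. Let $S$ be a finite subset of the domain. Since $\pi_2(U)=0$, each sphere has an injective point mapped outside $U\cup u(S)$. Allow variations $Y$ of $J$ supported near the images of these points. The universal linearization
$$
\Lambda(\xi,Y)=\tn{D}_u\xi+\tfrac12Y(u)\circ\nd u\circ\mathfrak j,\qquad \xi\in W^{k,p}(u^*TX),\quad k\gg0,
$$
is onto \cite[Sec.~3.2]{MS}. We claim that any finite jet along $S$ of a local solution of $\tn{D}_u\xi=0$ is attained by an element of $\ker\Lambda$. Indeed, a linear function of the jet that vanishes on $\ker\Lambda$ has the form $\eta\circ\Lambda$ for a distribution $\eta$. Away from $S$, $\eta$ solves the adjoint equation. Varying $Y$ shows that $\eta$ vanishes on an open subset of each sphere. By unique continuation it is supported on $S$. Hence $\eta(\tn{D}_u\xi)=0$ whenever $\tn{D}_u\xi=0$ near $S$, and the claim follows.

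At a point mapped to $D$, local solutions have arbitrary holomorphic jets. At any point, a local solution vanishing there can have an arbitrary complex linear derivative. Thus the conditions in the following table are cut transversely in the universal moduli space of parametrized simple maps. Spheres of class $A$ have index $2s_A+4$, and contact of order $s_A$ with $D$ at $\infty$ imposes $2s_A$ conditions. So parametrized planes have index $4$, and we obtain:
\begin{center}
\begin{tabular}{|l|c|c|}
\hline
configuration & index & dimension of reparametrizations\\
\hline
a simple sphere with $s_A=0$ & $4$ & $6$\\
a plane with $\nd v(0)=0$ & $0$ & $2$\\
a plane with $\nd v(\infty)=0$ (so $s_A\geq2$) & $2$ & $4$\\
two different planes with $v_1(\infty)=v_2(\infty)$ & $6$ & $8$\\
\hline
\end{tabular}
\end{center}
The reparametrization groups act freely, and in each row their dimension exceeds the index by $2$. By Sard-Smale, applied as in \cite[Sec.~3.2]{MS} to countably many classes, these configurations occur neither for generic $J$ nor in generic paths. Any failure of (R1)--(R3) produces one of them.
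\end{proof}

Let $v$ be an immersed plane with contact order $s$, and let $y=1/z$ be the coordinate at $\infty$ on its domain. Choose a local holomorphic equation $w$ of $D$ at $v(\infty)$, and extend $y$ so that $(y,w)$ are holomorphic coordinates on $X$. After dividing $w$ by a unit,
\begin{equation}\label{coord_e}
D=\{w=0\},\qquad v(y)=(y,y^s).
\end{equation}
The normal bundle of $v$ has degree $s-2$.

\begin{lemma}\label{aut_lmm}
An immersed plane $v$ is cut transversely. Hence, along any path through $J$, it extends to a smooth family of immersed planes, which is locally unique up to reparametrization.
\end{lemma}

\begin{proof}
The equation $\bar\partial_Jv=0$, together with the vanishing of the first $s$ Taylor coefficients of $w\circ v$, has index $4$. Let $\xi$ be in the kernel of its linearization. In the coordinates (\ref{coord_e}), $\xi=(a,b)$ is holomorphic and $b=O(y^s)$. Its normal component $b-sy^{s-1}a$ vanishes to order at least $s-1$. Globally, the normal component solves a real linear Cauchy-Riemann equation on a line bundle of degree $s-2$. Zeros of a non-zero solution count positively, so it vanishes identically. Thus $\xi$ comes from a holomorphic vector field on $\P^1$, and $b=sy^{s-1}a$ gives $a(0)=0$. The kernel therefore has dimension $4$, and the linearization is onto. The second statement is the Implicit Function Theorem.
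\end{proof}

We call a non-constant genus zero stable map $(u,C,x)$ with one marked point \textbf{maximally tangent} if $u^{-1}(D)$ is connected and contains $x$. The stable map underlying any element of $\ov\cM^{\tn{rel}}_{0,(s_A)}(X,D,A)$ has this property; see Appendix~\ref{rel_app}.

\begin{lemma}\label{comb_lmm}
Along a path in $\AK(X,D)$, every Gromov limit of planes marked at $\infty$ is maximally tangent. If $J$ is regular, every maximally tangent stable map is $v\circ h$, where $v$ is a plane and $h$ is a maximally tangent stable map to $(\P^1,\infty)$.
\end{lemma}

\begin{proof}
Since $D$ contains no non-constant sphere, each connected component $C'$ of $u^{-1}(D)$ is a point or a tree of constant components. Suppose planes $u_n$ converge to $(u,C,x)$. Then $u(x)\in D$. Surround $C'$ by small circles on the adjacent non-constant branches. A local equation of $D$ has positive winding number along each circle. The same holds for the corresponding circles in the domain of $u_n$, so $u_n$ meets $D$ in the region they bound. This region must contain the marked point. Hence $x\in C'$, which proves the first statement.

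Now let $J$ be regular and $u$ be maximally tangent, and put $C_0=u^{-1}(D)$. By (R1), and because $C$ is a tree, each non-constant component meets $C_0$ at exactly one point. Call these components \textbf{legs}. Stability leaves no constant components outside $C_0$. Each leg covers a plane through the point $u(C_0)$, and by (R3) this is the same plane $v$ for all legs. The covering maps, together with $h(C_0)=\infty$, define $h$.
\end{proof}

We next describe a neighborhood of a plane. Let
$$
W_s=\big\{(P,Q,R)\in(\C^2-0)\times\C\big\}/\C^*,\qquad\tn{with weights }(1,1,s-2),
$$
be the total space of $\cO_{\P^1}(s-2)$. Its zero section $E=\{R=0\}$ has the coordinate $z=Q/P$. Put
$$
\sigma=P^s-RQ^2,\qquad D_s=\{\sigma=0\}\subset\{Q\neq0\}.
$$
In the coordinates $y=P/Q$ and $w=\sigma/Q^s$, the curves $D_s$ and $E$ take the form (\ref{coord_e}). An almost complex structure near $E$ is \textbf{adapted} if it makes the inclusion of $E$ holomorphic and is standard near the two points $0,\infty\in E$.

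Let $v$ be an immersed plane with contact order $s$. After translating $z$, we may assume that $J$ is integrable near $v(0)$. The tubular neighborhood theorem extends $v$ to a local diffeomorphism $\Phi$ from a neighborhood of $E\subset W_s$ to $X$. We may take $\Phi$ to be holomorphic near $0$ and to match the coordinates $(y,w)$ near $\infty$. On a small enough neighborhood of $E$,
\begin{equation}\label{Phi_e}
\Phi^*J\ \tn{is adapted},\qquad \Phi^{-1}(D)=D_s .
\end{equation}
For a family as in Lemma~\ref{aut_lmm}, these choices can be made smoothly in the parameter.

\begin{lemma}[Super-rigidity]\label{rigid_lmm}
Let $J$ be adapted. Let $W$ be a disk bundle around $E$, in the domain of $J$, so thin that $J$ is standard near
\begin{equation}\label{thin_e}
W\cap\big(\{Q=0\}\cup\{2|RQ^2|\geq|P|^s\}\big).
\end{equation}
Then every $J$-holomorphic map $u\colon\P^1\to W$ with $u^{-1}(D_s)=\{\infty\}$ has image $E$.
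\end{lemma}

\noindent
Such a $W$ exists because the two closed sets in (\ref{thin_e}) meet $E$ only at $0$ and $\infty$.

\begin{proof}
Let $d$ be the degree of the projection of $u$ to $E$. Pull $P,Q,R,\sigma$ back by $u$, keeping their names. They are sections of line bundles of degrees $d$, $d$, $d(s-2)$, $ds$. By (\ref{thin_e}), $P$, $Q$ and $\sigma$ are holomorphic near their zeros. The only zero of $\sigma$ is $\infty$, so its order is $ds$ and $d>0$. Thus $P$ and $Q$ have $d$ zeros each, with multiplicity, and $Q(\infty)\neq0$.

Suppose $R\not\equiv0$. By positivity of intersections with $E$, the zeros of $R$ are isolated and count positively. Let $a\leq d$ be the order of $P$ at $\infty$ and put $m=(d-a)s$. The section $RQ^2=P^s-\sigma$ vanishes to order at least $as$ at $\infty$. So it has at most $m$ zeros in $\C$, with multiplicity. Dropping one factor of $Q$, we get
\begin{equation}\label{zeros_e}
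\#\{z\in\C\colon (RQ)(z)=0\}\leq m-d.
\end{equation}
In particular $m>0$. Consider
$$
g=\frac{RQ^2}{P^s}=1-\frac{\sigma}{P^s}\colon\P^1\lra\P^1 .
$$
The numerator and denominator have no common zero in $\C$, and $g$ is meromorphic near $\infty$. Hence $g$ is continuous. By (\ref{thin_e}) it is holomorphic where $|g|>1/2$. It takes the value $1$ only at $\infty$, with multiplicity $m$, and it has at most $d$ distinct poles.

Choose a regular value $r\in(1/2,1)$ of $|g|$ and let $\Sigma=\{|g|\geq r\}$. Then $g$ is a branched covering from $\Sigma$ onto the disk $\{|\zeta|\geq r\}\cup\{\infty\}$. The fiber over $1$ shows that $\Sigma$ is connected and that the degree is $m$. Counting only the ramification over $1$ and $\infty$, Riemann-Hurwitz gives
$$
\chi(\Sigma)\leq m-(m-1)-(m-d)=1+d-m.
$$
Therefore $\P^1-\Sigma$ consists of $2-\chi(\Sigma)\geq m-d+1$ disks. On each of them $g$ is finite and has non-zero winding number along the boundary. So each contains a zero of $g$. This contradicts (\ref{zeros_e}).
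\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{str_th}]
Part (1) is Lemma~\ref{gen_lmm}. For (2), take a path of regular pairs $(\omega_t,J_t)_{t\in[0,1]}$, possibly constant. Let $\cM$ be the space of pairs $(t,[u])$, where $u$ is a $J_t$-holomorphic plane of class $A$. By (R2) and Lemma~\ref{aut_lmm}, $\cM\to[0,1]$ is a local homeomorphism. It suffices to show that $\cM$ is compact, since the projection is then a finite covering.

Let $(t_n,[u_n])\in\cM$. By Gromov compactness and Lemma~\ref{comb_lmm}, we may assume that $t_n\to t$ and that $u_n$ converges to $v\circ h\colon C\to X$, with $v$ a $J_t$-holomorphic plane. Extend $v$ to planes $v_\tau$ for $\tau$ near $t$, and choose maps $\Phi_\tau$ as in (\ref{Phi_e}). One disk bundle $W$ satisfies the hypothesis of Lemma~\ref{rigid_lmm} for all these $\Phi_\tau^*J_\tau$.

Collapsing the necks gives continuous maps $\kappa_n\colon\P^1\to C$ such that the uniform distance between $u_n$ and $v\circ h\circ\kappa_n$ tends to $0$. Since the $\Phi_\tau$ are local diffeomorphisms along the compact set $E$, for large $n$ the map $u_n$ lifts through $\Phi_{t_n}$ to a map into $W$ close to $h\circ\kappa_n$. By Lemma~\ref{rigid_lmm}, the lift has image $E$. So $u_n$ covers $v_{t_n}$. As $u_n$ is simple, $[u_n]=[v_{t_n}]$, and this converges to $[v]$. This proves (2).

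By Lemma~\ref{comb_lmm}, every relative map of class $A$ covers a unique plane. By (2), only finitely many planes can occur, so the compact pieces in (\ref{dec_e}) are also open. A cover is simple only if $d=1$, and then it is the plane itself. This proves (3).
\end{proof}

\section{Localization and the proof of Theorem~\ref{GW_th}}\label{loc_s}

Let $\Cont(d,s)$ be the contribution of the $d$-fold covers of $E$ to the maximal tangency invariant of the algebraic pair $(W_s,D_s)$. It is the Euler number of their obstruction bundle. We first deduce Theorem~\ref{GW_th} from the following value, and then calculate it.

\begin{proposition}[{cf.~\cite[Prp.~6.1]{GPS}}]\label{mc_prp}
For all $d,s\geq1$, we have $\Cont(d,s)=\mc(d,s)$.
\end{proposition}

\begin{proof}[\bf Proof of Theorem~\ref{GW_th}]
Take a regular pair. By Theorem~\ref{str_th}, the $d$-fold covers of a plane $v$ of class $B$ form an open and closed piece of the relative moduli space. Put $s=s_B$. The map $\Phi$ identifies this piece, and its deformation theory, with that of the covers of $E$ for the adapted structure $\Phi^*J$.

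We may deform $\Phi^*J$ to the standard structure through adapted structures $J_\tau$, keeping it fixed near $0$ and $\infty$. Indeed, for $p\in E$, the positively oriented complex structures on $T_pW_s$ extending the one on $T_pE$ form a contractible space. Choose $W$ so thin that all $J_\tau$ are tamed by a symplectic form on $W$ and satisfy the hypothesis of Lemma~\ref{rigid_lmm}. A non-constant $J_\tau$-holomorphic sphere in $W$ then represents a non-zero multiple of $[E]$, so it meets $D_s$. As in Lemma~\ref{comb_lmm}, each non-constant component of a maximally tangent map meets $D_s$ at just one point. By Lemma~\ref{rigid_lmm}, it covers $E$. Thus the relative moduli space of $(W,D_s,J_\tau)$ is the same compact space for every $\tau$.

Accordingly, as in \cite[Sec.~3]{FT}, the VFC of this piece is the Euler class that it carries in the holomorphic model. Any construction of the VFC that is local, deformation invariant, and equal to the algebraic class on $(W_s,D_s)$ assigns it this same degree. Summing over (\ref{dec_e}),
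$$
N_A=\sum_{dB=A,\ d>0}\Cont(d,s_B)\,n_B .
$$
By Theorem~\ref{str_th}(2), this number depends only on the deformation class of $\omega$. Proposition~\ref{mc_prp} gives (\ref{main_e}), and the last statement follows from Theorem~\ref{str_th}(1) and (R2).
\end{proof}

For J.~Li's construction of the relative virtual class, Proposition~\ref{mc_prp} is \cite[Prp.~6.1]{GPS}, on which \cite{FT} also relies. We give an independent calculation using Gathmann's genus zero construction \cite{Ga}, which involves only ordinary stable maps. From now on dimensions are complex.

Let $(C,x)$ be a nodal genus zero curve with a smooth marked point, and let $\Omega$ be its dualizing sheaf twisted by $\cO_C(x)$. Then $H^0(\Omega)=H^1(\Omega)=0$. Hence every line bundle $L$ on $C$ has a unique connection
$$
\nabla\colon L\lra\Omega\otimes L .
$$
The same holds in families. By uniqueness, these connections are compatible with tensor products. On $(\P^1,\infty)$, sections of $L$ are polynomials and $\nabla f=f'\nd z$.

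\begin{lemma}\label{flat_lmm}
Suppose $L$ has degree $e>0$ and has non-negative degree on each component of $C$. Then $H^1(\Omega\otimes L)=0$ and $\dim H^0(\Omega\otimes L)=e$. A section $f$ of $L$ satisfies $\nabla f=0$ if and only if its zero set is connected and contains $x$.
\end{lemma}

\begin{proof}
The first claim follows from $H^0(L^{-1}(-x))=0$, Serre duality and Riemann-Roch. Let $C'$ be a component on which $f\not\equiv0$. Let $p\in C'$ be $x$, or the node leading to $x$. Let $p_j$ be the other nodes on $C'$, and $e_j\geq0$ the degree of $L$ on the branch attached at $p_j$. By the residue theorem on that branch, $\nabla|_{C'}$ has residue $e_j$ at $p_j$. So the logarithmic form $\nabla f/f$ on $C'$ has residue $e_j+\tn{ord}_{p_j}f$ at $p_j$, and residue $\tn{ord}_qf$ at any other $q\neq p$. A logarithmic form on $\P^1$ with at most one pole is zero. Thus $\nabla f|_{C'}=0$ if and only if all these non-negative numbers vanish. Equivalently, $f$ has no zero on $C'-p$ or on the branches at the $p_j$. This holds for every such $C'$ exactly when the zero set, which is non-empty, is connected and contains $x$.
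\end{proof}

For a hyperplane $\{f=0\}\subset\P^N$, the maximally tangent maps in $\ov\cM_{0,1}(\P^N,e)$ form an irreducible closed substack of codimension $e$, whose general element has smooth domain \cite[Prp.~1.14, Lmm.~1.15]{Ga}. For a smooth hyperplane section of a smooth projective variety, the relative virtual class is the refined intersection of this substack with the ordinary virtual class \cite[Dfn.~1.18]{Ga}.

By Lemma~\ref{flat_lmm}, this substack is the zero set of the section $\nabla f$ of a bundle of rank $e$. The section is transverse at smooth domains, because differentiation of polynomials is onto. Hence \emph{the relative virtual class is the Euler class localized by $\nabla f$, applied to the ordinary virtual class.} This applies to $(W_s,D_s)$ with $f=\sigma$. Indeed, $W_s$ is the open set $T\neq0$ in the scroll embedded by the monomials $TP^iQ^{s-i}$ and $RP^iQ^{2-i}$, and the closure of $D_s$ is the smooth hyperplane section $TP^s=RQ^2$.

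\begin{proof}[\bf Proof of Proposition~\ref{mc_prp}]
\emph{The obstruction bundle.}
Let $M=\ov\cM_{0,1}(E,d)$, with universal curve $\pi$ and universal map $h$. Put $L=h^*\cO(1)$ and $V_j=\pi_*(\Omega\otimes L^j)$. The zero scheme $Z\subset M$ of the regular section $\nabla P$ of $V_1$ consists of the maximally tangent maps to $(E,\infty)$ and has dimension $d-1$. As in Lemma~\ref{comb_lmm}, their domains consist of legs attached to $C_0=h^{-1}(\infty)$.

If $s\geq2$, the stable maps to $W_s$ are unobstructed and form the total space of $F=\pi_*L^{s-2}$ over $M$. On this space $\nabla\sigma=\alpha(\nabla P,R)$, where
$$
\alpha\colon V_1\oplus F\lra V_s,\qquad \alpha(\theta,R)=sP^{s-1}\theta-\nabla(RQ^2).
$$
The map $\alpha$ is injective on every fiber over $Z$. To see this, note that the zeros of $Q$ are smooth points of the legs, at which $P\neq0$. If $\alpha(\theta,R)=0$, then $Q$ divides $\theta$, so $\theta/Q\in H^0(\Omega)=0$. Then $\nabla(RQ^2)=0$. Since $RQ^2$ has a zero on each leg away from $C_0$, Lemma~\ref{flat_lmm} makes it vanish on all legs. As $L|_{C_0}$ is trivial, $R=0$.

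So near $Z$, the section $\nabla\sigma$ is the regular section $(\nabla P,R)$ of a subbundle of $V_s$. The excess intersection formula \cite[Thm.~6.3]{F} gives
\begin{equation}\label{Ob_e}
\Cont(d,s)=\int_Ze(\Ob),\qquad\Ob=\tn{coker}\,\alpha|_Z,
\end{equation}
where $\Ob$ has rank $d-1$. If $s=1$, then $R=0$ and $\sigma=P$ on every stable map, and the ordinary virtual class is $e(\mathbf R^1\pi_*L^{-1})\cap[M]$. So the integral formula in (\ref{Ob_e}) holds with $\Ob=\mathbf R^1\pi_*L^{-1}$.

\smallskip
\emph{Its Euler number.}
Let $\C^*$ act by $(P,Q,R)\mapsto(P,\lambda Q,\lambda^{-2}R)$. This preserves $\sigma$, and the function $z$ on $E$ has weight $-1$. Division by $P^j$ identifies $L^j$ with $h^*\cO_E(j\infty)$. The map $R\mapsto RQ^2/P^s$ identifies $L^{s-2}$ with $h^*\cN$, where $\cN=\cO_E(s\infty-2\cdot0)$. With the natural actions on these sheaves of functions, $\alpha$ is equivariant. For all $s\geq1$ we get, in equivariant $K$-theory,
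\begin{equation}\label{K_e}
\Ob=V_s-V_1-\mathbf R\pi_*h^*\cN .
\end{equation}
The fiber $\cN_\infty$ is generated by $z^s$ and has weight $-s$. We tensor $\Ob$ with the character of weight $s$, which does not change (\ref{Ob_e}), and apply the localization formula \cite{GP} on $Z$. At a fixed point, each leg is a cover of $E$ branched only over $0$ and $\infty$.

Suppose first that the domain is smooth, so that $h(\zeta)=\zeta^d$. Near this point, $Z$ is the quotient by $\mu_d$ of the space of polynomials $\zeta^d+a_2\zeta^{d-2}+\cdots+a_d$. The tangent weights are $j/d$ for $2\leq j\leq d$. The space $V_i$ has the basis $\zeta^{j-1}\nd\zeta$, $1\leq j\leq id$. For $s\geq2$, $H^0(h^*\cN)$ has the basis $\zeta^j$, $2d\leq j\leq sd$. For $s=1$, $H^1(h^*\cN)$ has the basis $\zeta^j$, $d<j<2d$. In both cases, (\ref{K_e}) shows that the weights of $\Ob$ before twisting are $-j/d$ for $d<j<2d$. This point contributes
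$$
\frac1d\cdot\frac{\prod_{j=d+1}^{2d-1}(s-j/d)}{\prod_{j=2}^{d}(j/d)}=\frac1{d^2}\binom{d(s-1)-1}{d-1}.
$$

Every other fixed locus parametrizes $k\geq2$ legs attached to a constant tree $C_0$. It is a finite quotient of $\ov\cM_{0,k+1}$, so it has dimension $k-2$. The dualizing sheaf of $C_0$ twisted by $x$ has no cohomology. Hence restriction identifies each $V_j$ with the sum of the corresponding spaces for the legs. By the normalization sequence, $\mathbf R\pi_*h^*\cN$ is the sum over the legs minus $(k-1)\cN_\infty$. By (\ref{K_e}), a fiber of $\Ob$ is therefore, as a representation, the sum of the obstruction spaces of the legs and $k-1$ copies of $\cN_\infty$. After twisting, its weight zero part has rank at least $k-1>k-2$. So the equivariant Euler class vanishes on this locus, and the locus contributes nothing.
\end{proof}

\appendix
\section{Relative compactification}\label{rel_app}

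An element of $\ov\cM^{\tn{rel}}_{0,(s_A)}(X,D,A)$ is a stable map from a nodal genus zero curve $(C,x)$ to $X$ followed by a chain of $\ell\geq0$ copies of the ruled surface $\P(\cN_XD\oplus\C)$, called levels; see \cite[App.~A]{FT}. Maps are taken up to reparametrization and rescaling of the levels. Only $x$ is mapped to the last copy of $D$. The other copies of $D$ are met only at nodes, whose two branches lie on opposite sides and have equal contact orders. The underlying stable map is obtained by projecting the levels to $D$ and stabilizing.

The underlying map is maximally tangent. This is clear if $\ell=0$, so let $\ell>0$. Since $D$ contains no non-constant sphere, a non-constant component in a level covers a fiber of the ruling. It therefore contains $x$ or a node leading to a non-constant component in the next level. A constant component in a level is joined within that level to a non-constant one. So the components in the levels form a connected curve containing $x$. After projection, this curve is the whole preimage of $D$.

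If the underlying map covers a plane $v$, these components lie in the fibers over $v(\infty)$. A leg of degree $d_i$ meets them with contact order $d_is$, where $s$ is the contact order of $v$. Thus the space of $d$-fold covers depends only on $d$ and $s$. If $d=1$, there is a single leg, and any level would consist of one component fully ramified at its two special points. Stability excludes this, so the only cover of degree one is $v$ itself.

\end{document}
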